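\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\uqg}{U_q\mathfrak g}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\vt}{\,\bar\otimes\,}
\newcommand{\tr}{\triangleright}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Unbraiding in the presence of a trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every action of a $q$-deformed compact Lie group $G_q$
($G$ semisimple and simply connected, $0<q<1$) on a finite von Neumann
algebra $M$ is inner. Fiore, Steinacker and Wess unbraided a braided tensor
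product under the assumption that the quantum group is realized within one of
the factors. Such a realization therefore exists, and is unique, as soon as
that factor has a finite trace, which need not be invariant. Consequently
every braided tensor product with $M$ is an ordinary tensor product. For
semifinite algebras we prove a local version of the result. As applications
we classify the actions of $G_q$ on any II$_1$ factor, and show that the
$q$-deformed fuzzy flag manifolds are the only homogeneous spaces of $G_q$
whose von Neumann algebra is finite.
\end{abstract}

\section{Introduction and main theorem}

Two algebras $\A_1,\A_2$ on which a Lie algebra $\mathfrak g$ acts can be
combined in their ordinary tensor product, where they commute. When
$\mathfrak g$ is replaced by $\uqg$, covariance requires a braided tensor
product $\A_1\underline\otimes^{\pm}\A_2$, in which the two factors are
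exchanged by the universal $R$-matrix \cite{Maj}. It was shown in
Ref.~\cite{FSW} that this coupling can be removed by a change of generators if
$\uqg$, or a suitable Borel subalgebra, has a \emph{realization} within $\A_1$.
For a left action this means an algebra homomorphism $\varphi$ into $\A_1$ such
that
\begin{equation}
g\tr a=\varphi(g_{(1)})\,a\,\varphi(Sg_{(2)}).            \label{real}
\end{equation}
The realizations used there had been found one at a time, by explicit
computation. One would like to know whether some property of the algebra alone
guarantees that $\varphi$ exists, whatever the action. The case $q=1$ gives
little hope, since a compact group acts nontrivially on commutative algebras,
and outerly on the hyperfinite II$_1$ factor. We shall show that for $0<q<1$ it
is enough that the von Neumann algebra generated by $\A_1$ have a finite trace.

Let $G$ be a simply connected semisimple compact Lie group, with complexified
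Lie algebra $\mathfrak g$ and maximal torus $T$, and let $0<q<1$. For each
dominant weight $\lambda$ let $u^\lambda\in\End(V_\lambda)\otimes L^\infty(G_q)$
be the corresponding irreducible unitary representation of $G_q$. We denote by
$W^*(G_q)$ the von Neumann direct sum of the algebras $\End(V_\lambda)$, and set
\[
u:=\textstyle\bigoplus_\lambda u^\lambda\in W^*(G_q)\vt L^\infty(G_q).
\]
The elements of $\uqg$ are affiliated with $W^*(G_q)$, and we write $\Delta$ for
all coproducts. Von Neumann algebras are assumed to have separable predual. Such
an algebra is \emph{finite} if it has a faithful normal tracial state, and
\emph{semifinite} if it has a faithful normal semifinite trace.

An action of $G_q$ on a von Neumann algebra $M$, and an action of the dual of
$G_q$ on a von Neumann algebra $Y$, are injective normal unital
$*$-homomorphisms
\begin{align}
&\alpha:M\to M\vt L^\infty(G_q), &&(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha,\\
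&\beta:Y\to W^*(G_q)\vt Y, &&(\id\otimes\beta)\beta=(\Delta\otimes\id)\beta. \label{beta}
\end{align}
The first is the integrated form of a module algebra structure
$g\tr x=(\id\otimes g)\alpha(x)$. The cross product $M\rtimes G_q$ is generated
on $L^2(M)\otimes L^2(G_q)$ by $\alpha(M)\cong M$ and $1\otimes W^*(G_q)$, with
the relations $gx=(g_{(1)}\tr x)g_{(2)}$. The \emph{braided tensor product}
$M\boxtimes Y$ is the von Neumann subalgebra of $(M\rtimes G_q)\vt Y$ generated
by $M$ and $\beta(Y)\cong Y$. Writing $\beta(y)=y_{(-1)}\otimes y_{(0)}$, its
cross relations are
\begin{equation}
y\,x=(y_{(-1)}\tr x)\,y_{(0)}.
\end{equation}
Up to conventions, this is the product of Ref.~\cite{DCK} for the $R$-matrix of
the Drinfel'd double of $G_q$. The algebraic products $\underline\otimes^\pm$
will be treated in Section~\ref{appl}.

Our main result is the following.

\begin{theorem}\label{main}
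Let $\alpha$ be an action of $G_q$ on a finite von Neumann algebra $M$. Then
$\alpha$ is \emph{inner}: there is a normal unital $*$-homomorphism
$\varphi:W^*(G_q)\to M$ such that
\begin{equation}
\alpha(x)=V(x\otimes 1)V^*,\qquad V:=(\varphi\otimes\id)u,       \label{inner}
\end{equation}
for all $x\in M$, and $\varphi$ is unique. For every $(Y,\beta)$ there is an
injective normal $*$-homomorphism $\chi:Y\to M\boxtimes Y$ such that
\begin{equation}
[\chi(Y),M]=0,\qquad M\boxtimes Y=M\vt\chi(Y).                    \label{unbr}
\end{equation}
\end{theorem}

\begin{proof}
The existence of $\varphi$ is the substance of the theorem, and is proved in
Sections \ref{finspec}--\ref{constr}. Here we prove the other assertions, which
hold for an inner action on any von Neumann algebra.

Let $V,V'$ both fulfill (\ref{inner}). Then $X:=V^*V'$ commutes with
$M\otimes1$, so its first leg is central. Hence
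\[
V_{12}V_{13}\,(\id\otimes\Delta)X=V'_{12}V'_{13}=V_{12}V_{13}X_{12}X_{13}.
\]
Thus $X$ is a unitary representation of $G_q$ in a commutative algebra. The only
one-dimensional representation of $G_q$ is the trivial one, so $X=1$.

Next, conjugation by $V^*$ sends $\alpha(x)$ to $x\otimes1$. Since
$(\id\otimes g\tr)V=V(\varphi(g)\otimes1)$, it sends $1\otimes g$ to
$(\varphi\otimes\id)\Delta(g)$. By (\ref{beta}) it therefore sends $\beta(y)$ to
$(\id\otimes\beta)(\varphi\otimes\id)\beta(y)$. As $\id\otimes\beta$ is
injective, we obtain an injective normal $*$-homomorphism
\[
\theta:M\boxtimes Y\to M\vt Y,\qquad \theta(x)=x\otimes1,\qquad
\theta(y)=(\varphi\otimes\id)\beta(y).
\]
As for any action, $W^*(G_q)\otimes1$ and $\beta(Y)$ generate $W^*(G_q)\vt Y$.
Hence $\theta$ is onto, and $\chi(y):=\theta^{-1}(1\otimes y)$ fulfills
(\ref{unbr}).
\end{proof}

In Sweedler notation $\chi(y)=\varphi(Sy_{(-1)})\,y_{(0)}$, which is the
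unbraiding map of Ref.~\cite{FSW} in the present conventions.

For finite-dimensional $M$, innerness is the known torsion-freeness of the dual
of $G_q$, proved by Voigt \cite{Voi} for $SU_q(2)$ and by Goffeng \cite{Gof} in
general. In Ref.~\cite{DKSS} it was shown that an algebra which carries an
ergodic action and has a finite-dimensional direct summand is itself
finite-dimensional. For II$_1$ factors, the earlier results known to us exclude
special kinds of actions: $G_q$ cannot act faithfully while preserving the trace
\cite{Sol}, nor minimally \cite{Vae}. Izumi \cite{Izu} and Tomatsu \cite{Tom}
determined the structure of product type actions. Explicit realizations are
known for the quantum Euclidean spaces \cite{CFM} and the $q$-deformed fuzzy
spheres \cite{GMS}, and in a degenerate form for the quantum flag manifolds
\cite{DCN}. Theorem~\ref{main} assumes nothing about the action, and $M$ need be
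neither a factor nor hyperfinite.

In Section~\ref{finspec} we construct $\varphi$ when only finitely many
$V_\lambda$ occur in $M$. Section~\ref{cutoff} contains the main step: in any
semifinite algebra the spin is cut off uniformly on the unit balls of suitable
corners. The proof is a square function estimate of Littlewood--Paley type, based
on an approximate Leibniz rule in the spirit of Peterson's $L^2$-rigidity
\cite{Pet}. In Section~\ref{constr} we combine the two results. In
Section~\ref{appl} we apply them to `chains' of quantum spaces, to factors and to
homogeneous spaces, and indicate where they stop. The appendix fixes our
conventions and proves some estimates on matrix elements.

Throughout, $N$ is the fixed point algebra of $\alpha$ and $\E:M\to N$ is the
average with respect to the Haar state. We denote by $\omega=\omega\circ\E$ a
faithful normal invariant state, and by $\A\subset M$ the dense $*$-subalgebra of
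elements which generate finite-dimensional $\uqg$-modules. The weight spaces of
$T$ are denoted by $M_\mu$, so $M_0$ is the subalgebra fixed by $T$.

\section{The unbraiding when finitely many representations occur}
\label{finspec}

\begin{prop}\label{bounded}
Let $G_q$ act on a von Neumann algebra $M$ in which only finitely many
$V_\lambda$ occur, with arbitrary multiplicities. Then the action is inner.
\end{prop}

\begin{proof}
Here $M=\A$, the elements of $\uqg$ act by bounded maps, and there are finitely
many weights. In particular every element of nonzero weight is nilpotent. We
write $g(a)$ for $g\tr a$.

The automorphism $K_i$ is the exponential of the bounded derivation which
multiplies $M_\mu$ by $(\alpha_i,\mu)\log q$. By the Kadison--Sakai theorem
\cite{Sak} this derivation is the commutator with a self-adjoint element of $M$,
which we can average over $T$. So $K_i(a)=v_iav_i^{-1}$ with $v_i\in M_0$
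positive and invertible. We apply $E_i$ to this identity, using
$E_iK_i=q_i^{-2}K_iE_i$, the rule $E_i(ab)=E_i(a)b+K_i(a)E_i(b)$, and
$E_i(v_i^{-1})=-v_i^{-1}E_i(v_i)v_i^{-1}$. The result is the first of the
formulae
\begin{equation}
E_i(a)=e_ia-K_i(a)e_i,\qquad F_i(a)=e_i^*K_i^{-1}(a)-ae_i^*,\qquad
e_i:=\frac{v_i^{-1}E_i(v_i)}{q_i^{-2}-1}\in M_{\alpha_i}.          \label{EF}
\end{equation}
The second follows from $F_i(a^*)=-E_i(a)^*$. From (\ref{EF}) one computes
\begin{equation}
[E_i,F_j](a)=c_{ij}K_j^{-1}(a)-K_i(a)c_{ij},\qquad
c_{ij}:=e_ie_j^*-q^{-(\alpha_i,\alpha_j)}e_j^*e_i.                \label{cij}
\end{equation}

For $i\neq j$ the left-hand side vanishes, so $c_{ij}M=Mc_{ij}$. This ideal is
nilpotent, because $c_{ij}$ has nonzero weight. Hence $c_{ij}=0$.

For $i=j$, (\ref{cij}) says that the self-adjoint element
$t_i:=1+(q_i-q_i^{-1})c_{ii}$ fulfills $t_ia=K_i^2(a)t_i$. So
$t_i=\zeta_iv_i^2$ with $\zeta_i$ central and self-adjoint. Let $r$ be the
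projection onto the kernel of $e_i^*$. It has central support $1$, since $e_i^*$
is nilpotent, and
\[
r\,t_i\,r=r+(q_i^{-1}-q_i)\,q_i^{-2}\,re_i^*e_ir\ \ge\ r .
\]
It follows that $\zeta_i\ge\|v_i\|^{-2}$. Thus $k_i:=t_i^{1/2}\in M_0$ is
positive and invertible, and implements $K_i$. With $f_i:=e_i^*k_i^{-1}$ we get
\[
[e_i,f_j]=c_{ij}k_j^{-1}=\delta_{ij}\,\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}}.
\]

For $i\ne j$ we have $F_i(e_j)=-c_{ji}=0$. So $e_j$ is a lowest weight vector in
a locally finite $U_{q_i}sl(2)$-module, and its weight is the Cartan integer
$a_{ij}$. Therefore $E_i^{1-a_{ij}}(e_j)=0$, which by (\ref{EF}) is the Serre
relation for $e_i,e_j$. The one for $f_i,f_j$ follows by taking adjoints.

Hence $E_i,F_i,K_i\mapsto e_i,f_i,k_i$ defines a $*$-homomorphism
$\varphi:\uqg\to M$, and (\ref{real}) holds by (\ref{EF}). If $f_i^n=0$, then
$\prod_{|l|<n}(k_i^2-q_i^{2l})=0$ \cite[Ch.~2]{Jan}, so the positive element
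$k_i$ has finite spectrum contained in $q_i^{\mathbb Z}$. All sufficiently long
monomials in the $e_i$, or in the $f_i$, vanish. So $\varphi(\uqg)$ is a
finite-dimensional C$^*$-algebra, whose irreducible representations are among the
$V_\lambda$. Thus $\varphi$ defines a normal $*$-homomorphism on $W^*(G_q)$, and
(\ref{real}) becomes (\ref{inner}).
\end{proof}

The hypothesis holds whenever the invariant state dominates a sufficiently large
trace. The reason is that the quantum dimension $d_\lambda$ of $V_\lambda$
outgrows its ordinary dimension $n_\lambda$. Similar counts are made in
Refs.~\cite{Boc,DKSS}.

\begin{lemma}\label{dims}
Let $\tau$ be a positive tracial functional on $M$ such that $\tau\le C\omega$ on
$M$ and $\omega\le C\tau$ on $N$. Then only finitely many $V_\lambda$ occur in
$M$.
\end{lemma}

\begin{proof}
Let $(x_k)$ be a nonzero multiplet of type $\lambda$, and let $a,b\in N$ be as in
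(\ref{ab}). By (\ref{orth}),
\begin{align*}
C^{-1}\omega(b)&\le\tau(b)=\sum_k\tau(x_k^*x_k)\le C\,n_\lambda\,\omega(a),\\
C^{-1}\omega(a)&\le\tau(a)=d_\lambda^{-1}\sum_kr_k^{-1}\tau(x_kx_k^*)
\le C\,n_\lambda d_\lambda^{-2}\,\omega(b).
\end{align*}
Hence $d_\lambda\le C^2n_\lambda$. But $d_\lambda\ge q^{-2(\varrho,\lambda)}$,
whereas $n_\lambda$ is a polynomial in $\lambda$.
\end{proof}

\section{The cutoff on the spin in semifinite algebras}
\label{cutoff}

In this section $M$ is semifinite. We write $\omega=\Tr(h\,\cdot)$, where $\Tr$
is a faithful normal semifinite trace. We denote by $\Omega,\nabla,J$ the cyclic
vector, the modular operator and the modular conjugation of $\omega$.

We may assume that the density $h$ is $T$-invariant. Indeed, $T$ commutes with
the modular group $\mathrm{Ad}\,h^{it}$, so it changes $h$ only by central
factors. Let $m(h)$ be the lower median of $h$ with respect to the
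$\omega$-preserving expectation onto the center. It is a positive nonsingular
central operator, it depends equivariantly on $h$, and $m(ch)=c\,m(h)$ for
central $c>0$. So $h/m(h)$ is invariant, and we rescale $\Tr$ accordingly.

The representations $\pi_i$ of the function algebra of $G_q$ on $\ell^2$, and
the associated unitaries $U_\pi$ and homomorphisms
$\alpha_\pi:M\to M\vt B(H_\pi)$, are recalled in Appendix~\ref{conv}. As
$n\to\infty$, the state defined by the basis vector $\ket n$ of $\ell^2$ tends to
the counit on $G_q/T$. The next proposition says that the resulting convergence
in $M_0$ is uniform where $h$ is nearly constant.

\begin{prop}\label{uniform}
Let $p$ be the spectral projection of $h$ for an interval $[t,q^{-1/2}t)$, where
$t>0$. Then for each simple root $\alpha_i$
\begin{equation}
\lim_{n\to\infty}\ \sup_{y\in pM_0p,\ \|y\|\le1}\
\big\|U_{\pi_i}(y\Omega\otimes\ket n)-y\Omega\otimes\ket n\big\|=0.   \label{unif}
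\end{equation}
\end{prop}

We need three estimates for $SU_q(2)$, which we prove in Appendix~\ref{matel}.
Let $\pi$ be the representation (\ref{pi}). Let $u^j_{\nu\mu}$ be the matrix
elements of the representation $u^j$ of integer spin $j$, in an orthonormal basis
of weight vectors $v_\mu$, $\mu=-2j,-2j+2,\dots,2j$. The operator
$\pi(u^j_{\nu\mu})$ maps $\ket n$ to a multiple of $\ket{n-(\nu+\mu)/2}$.

\begin{lemma}\label{est}
There are constants $C,j_0$, depending only on $q$, such that for
$\mu,\nu\in\{0,\pm2\}$ and $n\ge2$
\begin{align}
&\big\|(\id\otimes\pi)(u^j)\,(v_\mu\otimes\ket n)-v_\mu\otimes\ket{n-\mu}\big\|
\le Cq^{n-j},                                                     \label{estA}\\
&\big\|\pi(u^j_{\nu\mu})\ket n\big\|\le Cq^{|n-j|}\qquad\mbox{if }\nu\ne\mu.
                                                                  \label{estB}
\end{align}
Moreover, for each $j\ge j_0$ there is an $n$ such that
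\begin{equation}
|n-j|\le j_0,\qquad \big\|\pi(u^j_{2,0})\ket n\big\|\ge C^{-1}.    \label{estC}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{uniform}]
Spins and numerical weights will refer to the subgroup $SU_{q_i}(2)$, and
$\eta_j$ will denote the component of spin $j$ of a vector $\eta\in L^2(M)$. The
letter $C$ stands for constants depending only on $q_i$. Let $U_{mn}$ and
$\alpha_{mn}(y)\in M$ be the matrix entries of $U_{\pi_i}$ and
$\alpha_{\pi_i}(y)$, so that $\alpha_{mn}(y)\Omega=U_{mn}y\Omega$.

Take $y\in pM_0p$ with $\|y\|\le1$, choose $s=\pm1$, and set
\[
z_n:=\alpha_{n-s,n}(y).
\]
This element has weight $2s$, and
\begin{equation}
\|(z_n\Omega)_j\|=\|\pi(u^j_{2s,0})\ket n\|\,\|(y\Omega)_j\|.       \label{zj}
\end{equation}
By (\ref{estB}) and (\ref{estC}), $z_n$ measures the part of $y$ with spin close
to $n$. We shall show that $z_n$ nearly lies in $pMp$, although $pz_np=0$.

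\emph{An approximate Leibniz rule.} Let $\eta$ be a vector of weight
$\mu\in\{0,-2s\}$. In the identity
\[
\alpha_{\pi_i}(y)\,U_{\pi_i}(\eta\otimes\ket{n+\mu})
=U_{\pi_i}(y\eta\otimes\ket{n+\mu})
\]
we use (\ref{estA}) on the left-hand side, and take the component along
$\ket{n-s}$. For $n\ge4$ this gives
\[
\|z_n\eta-U_{n-s,n+\mu}\,y\eta\|^2\le
C\sum_j\min(1,q_i^{2(n-j)})\,\|\eta_j\|^2 .
\]
The operator $U_{n-s,n+\mu}$ maps the weight $\mu$ to the weight $\mu+2s$. So by
(\ref{estB}) we have $\sum_{n\ge4}\|U_{n-s,n+\mu}\,y\eta\|^2\le C\|y\eta\|^2$.
Therefore, for $m\ge4$,
\begin{equation}
\sum_{n\ge m}\|z_n\eta\|^2\le C\|y\eta\|^2
+C\sum_{j<m}q_i^{2(m-j)}\|\eta_j\|^2+C\sum_{j\ge m}(1+j-m)\|\eta_j\|^2 . \label{leib}
\end{equation}

\emph{A bound on the square function.} For self-adjoint $a,b\in M$ let
\[
(a|b):=\langle a\Omega,Jb\Omega\rangle
=\langle\nabla^{1/4}a\Omega,\nabla^{1/4}b\Omega\rangle .
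\]
This is a real scalar product, and it fulfills
\begin{equation}
(b|b)\le\|b\Omega\|^2,\qquad (x^*x\,|\,x'^*x')=\|xJx'\Omega\|^2 .    \label{form}
\end{equation}
We apply (\ref{leib}) to $\eta=Jz_m\Omega$. Since $J$ reverses weights and
preserves spins, $\eta$ has weight $-2s$, and
$\|\eta_j\|\le Cq_i^{|m-j|}\|(y\Omega)_j\|$ by (\ref{zj}) and (\ref{estB}).
Summing over $m$ we find
\[
\sum_{4\le m\le n}(z_n^*z_n\,|\,z_m^*z_m)\le
C\sum_{m,j}(1+|m-j|)\,q_i^{2|m-j|}\,\|(y\Omega)_j\|^2\le C .
\]
The terms are nonnegative and symmetric in $m,n$. So every finite sum
$Z=\sum_{n=m}^{m'}z_n^*z_n$ with $m\ge4$ fulfills
\begin{equation}
(Z|Z)\le C .                                                       \label{square}
\end{equation}

\emph{Localization.} Let $p':=1-p$ and $0<\varepsilon<1$. Since $p'$ commutes
with $h$, we have $Jp'\Omega=p'\Omega$. By Kaplansky's theorem there is a
self-adjoint contraction $b\in\A\cap M_0$ with $\|(b-p')\Omega\|\le\varepsilon$.
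Then
\[
\|(b^2-p')\Omega\|\le\|b(b-p')\Omega\|+\|Jp'J(b-p')\Omega\|\le2\varepsilon .
\]
The vector $\eta=Jb\Omega$ has weight $0$ and finitely many spins. Moreover
$\|y\eta\|\le\varepsilon$, because $yp'=0$. By (\ref{form}), (\ref{square}) and
(\ref{leib}),
\[
\sum_{n=m}^{m'}\|z_np'\Omega\|^2=(Z|p')\le(Z|b^2)+C\varepsilon
=\sum_{n=m}^{m'}\|z_n\eta\|^2+C\varepsilon\le C\varepsilon+C_b\,q_i^{2m},
\]
where $C_b$ depends on $b$ but not on $y$. Hence, for either sign $s$,
\begin{equation}
\lim_{m\to\infty}\ \sup_y\ \sum_{n\ge m}\|z_np'\Omega\|^2=0 .        \label{local}
\end{equation}

\emph{Conclusion.} Now take $s=1$. The vectors of $pMp\,\Omega$ lie in the
spectral subspace of $\nabla$ for $[q^{1/2},q^{-1/2}]$. The operator $U_{n-1,n}$
acts only on the factors $V_\lambda$ in (\ref{modular}), and raises the weight of
$y\Omega$ by $\alpha_i$. By (\ref{modular}) it multiplies the spectral values of
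$\nabla$ by $q_i^{-2}\ge q^{-2}$. So $z_n\Omega$ lies in the spectral subspace
for $[q^{-3/2},\infty)$. As $p$ and $JpJ$ commute with $\nabla$, it follows that
\[
pz_np=0,\qquad
\|p'z_np\,\Omega\|\le\|p'z_n\Omega\|\le\|\nabla^{1/2}p'z_n\Omega\|
=\|z_n^*p'\Omega\| .
\]
Thus $\|z_n\Omega\|\le\|z_np'\Omega\|+\|z_n^*p'\Omega\|$. Up to a shift of the
index, $z_n^*=\alpha_{n,n-1}(y^*)$ is the sequence attached to $y^*$ and $s=-1$.
So (\ref{local}) applies to both terms. By (\ref{zj}) and (\ref{estC}) we obtain
\[
\sup_y\sum_{j\ge m+j_0}\|(y\Omega)_j\|^2\ \le\
C\,\sup_y\sum_{n\ge m}\|z_n\Omega\|^2\ \longrightarrow\ 0\qquad(m\to\infty).
\]
This is the cutoff on the spin. Together with (\ref{estA}) it implies
(\ref{unif}).
\end{proof}

From the cutoff we now extract elements of $M$ which implement a part of the
action. Let $\pi_0$ be the representation (\ref{pi0}) attached to the longest
element of the Weyl group.

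\begin{theorem}\label{semifin}
Let $G_q$ act on a semifinite von Neumann algebra $M$. There is a column
$w=(w_k)$ of elements of $N'\cap M$, with $\sum_kw_k^*w_k=1$, such that
\begin{equation}
\alpha_\Pi(y)\,w=w\,y\qquad\mbox{for all }y\in M_0,                 \label{intw}
\end{equation}
where $\Pi$ is a countable multiple of $\pi_0$. Moreover there are constants
$C_k$ such that
\begin{equation}
w_k\,y\,w_k^*\le C_k\,\E(y)\qquad\mbox{for all positive }y\in M_0.  \label{PP}
\end{equation}
\end{theorem}

\begin{proof}
We use the averaging argument of Christensen and Popa \cite{Chr,Pop}. Let $p$ be
as in Proposition~\ref{uniform}, and let
$\zeta_n:=\ket n\otimes\dots\otimes\ket n$. Since $U_{\pi_0}$ is a product of the
unitaries $U_{\pi_i}$, (\ref{unif}) also holds with $\pi_0,\zeta_n$ in place of
$\pi_i,\ket n$.

Consider columns $\xi\in M\vt B(\mathbb C,H_{\pi_0})$ with $\xi=\xi p$, and the
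norm $\|\xi\|_2=\Tr(\xi^*\xi)^{1/2}\le t^{-1/2}\|\xi\Omega\|$. For a unitary $v$
of $pM_0p$ let $\xi_v:=\alpha_{\pi_0}(v)(v^*\otimes\zeta_n)$. Then
\[
\|\xi_v-p\otimes\zeta_n\|_2
=\big\|\big[\alpha_{\pi_0}(v)(1\otimes\zeta_n)-v\otimes\zeta_n\big]p\big\|_2
\le\delta_n,
\]
where $\delta_n\to0$ does not depend on $v$. The closed convex hull of the
$\xi_v$ consists of contractions, and the maps
$\xi\mapsto\alpha_{\pi_0}(v)\xi v^*$ act on it isometrically. Its element $\xi$
of least norm is fixed by these maps. So $\alpha_{\pi_0}(y)\xi=\xi y$ for
$y\in pM_0p$, and $\|\xi-p\otimes\zeta_n\|_2\le\delta_n$.

Choose partial isometries $v_l\in M_0$ such that $v_0=p$, $v_l^*v_l\le p$, and
$\sum_lv_lv_l^*$ is the central support of $p$ in $M_0$. The contraction
$\xi':=\sum_l\alpha_{\pi_0}(v_l)\,\xi\,v_l^*$ fulfills
$\alpha_{\pi_0}(y)\xi'=\xi'y$ for all $y\in M_0$, and $\xi'p=\xi$. Letting $n$
and $p$ vary, we obtain a sequence of such intertwiners $\xi'_1,\xi'_2,\dots$
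whose right supports have supremum $1$. The polar part $w$ of the column
$(2^{-l}\xi'_l)_l$ is then an isometry fulfilling (\ref{intw}). Its entries
commute with $N$, because $\alpha_\Pi(x)=x\otimes1$ for $x\in N$.

We take the entries of $w$ in a basis which, in each copy of $\pi_0$,
diagonalizes the operator $D$ of (\ref{haar}). By (\ref{intw}) the projection
$ww^*$ commutes with $\alpha_\Pi(M_0)$, so $wyw^*\le\alpha_\Pi(y)$ for positive
$y\in M_0$. By (\ref{haar}) each diagonal entry of $\alpha_\Pi(y)$ is bounded by
a fixed multiple of $\E(y)$. This proves (\ref{PP}).
\end{proof}

\section{The map $\varphi$ for finite algebras}
\label{constr}

We can now complete the proof of Theorem~\ref{main}. Let $\tau$ be a faithful
normal tracial state on $M$. By averaging we may take it $T$-invariant. We set
\[
\omega:=\tau\circ\E=\tau(h\,\cdot),\qquad Q:=N'\cap M .
\]
The action restricts to $Q$. Its fixed point algebra in $Q$ is the center
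$\mathcal Z$ of $N$, which is central in $Q$. Both $\omega$ and $\tau$ are
invariant under $T$ and under conjugation by unitaries of $N$, so $h$ is
affiliated with $Q_0:=Q\cap M_0$. The $\tau$-preserving expectation
$\T:Q\to\mathcal Z$ is tracial, and
\begin{equation}
\E(x)=\T(hx),\qquad x\in Q.                                         \label{ET}
\end{equation}

Let $p_n$ be the spectral projection of $h$ for $(0,1/n)$, let $c_n$ be its
central support in $Q$, and let $P_n:=1-c_n$. By construction $P_n$ commutes with
$h$, and
\begin{equation}
hP_n\ge P_n/n .                                                     \label{below}
\end{equation}

\begin{prop}\label{exhaust}
The projections $P_n$ increase to $1$ and belong to $N$. Only finitely many
$V_\lambda$ occur in each $P_nMP_n$.
\end{prop}

\begin{proof}
The projection $c_n$ is $T$-invariant. We claim that it is a sum
$\sum_l\epsilon_l$ of projections of $Q_0$, each equivalent in $Q$ to a
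subprojection of $p_n$. Take a maximal orthogonal family of such projections, and
suppose that the remainder $r$ is nonzero. Then $rQp_n$ is nonzero and
$T$-invariant, so it contains a nonzero element of definite weight. The left
support of this element could be added to the family, a contradiction.

By (\ref{ET}), for every $L>0$,
\[
\E(\epsilon_l)\le\kappa:=L\,\T(p_n)+\T(h\,1_{h>L})\in\mathcal Z .
\]
We apply Theorem~\ref{semifin} to the action on $Q$, and find
$w_k\epsilon_lw_k^*\le C_k\kappa$. Since $\kappa$ is central in $Q$, this implies
$\epsilon_lw_k^*w_k\epsilon_l\le C_k\kappa\,\epsilon_l$. Taking the trace and
summing over $l$ gives
\[
\tau(c_nw_k^*w_k)\le C_k\big[L\,\tau(p_n)+\tau(h\,1_{h>L})\big].
\]
Let first $n\to\infty$ and then $L\to\infty$. For $c:=\inf_nc_n$ we obtain
$\tau(cw_k^*w_k)=0$ for all $k$. As $\sum_kw_k^*w_k=1$, we conclude that $c=0$.
So $P_n$ increases to $1$.

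Fix $n$, and let $z\in\mathcal Z$ be the spectral projection of $\T(P_n)$ for
$[\varepsilon,1]$, where $\varepsilon>0$. The action restricts to $Qz$. The
functional $\tau(P_n\,\cdot)$ is tracial on $Qz$. It is at most $n\omega$ by
(\ref{below}), and on the fixed point algebra $\mathcal Zz$ it is at least
$\varepsilon\omega$. By Lemma~\ref{dims} and Proposition~\ref{bounded} the action
on $Qz$ is inner. It therefore fixes the central element $P_nz$. Letting
$\varepsilon\to0$ we find $P_n\in N$.

So the action restricts to $P_nMP_n$. There $\tau\le n\omega$ by (\ref{below}),
while $\tau=\omega$ on the fixed point algebra. Lemma~\ref{dims} gives the last
claim.
\end{proof}

By Proposition~\ref{bounded} the action on $P_nMP_n$ is implemented by a
representation $V^{(n)}$. The unitary $V^{(n+1)}$ commutes with $P_n\otimes1$,
because $P_n$ is invariant. By the uniqueness proved in Section~1,
$V^{(n+1)}(P_n\otimes1)=V^{(n)}$. Hence the $V^{(n)}$ converge strongly to a
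unitary representation $V\in M\vt L^\infty(G_q)$ of $G_q$, which implements
$\alpha$. This completes the proof of Theorem~\ref{main}.

\section{Unbraiding `chains', factors and homogeneous spaces}
\label{appl}

We first return to the algebraic products of Ref.~\cite{FSW}. If $M$ is finite,
the closed densely defined operators affiliated with $M$ form a $*$-algebra
$\widetilde M$. The map $\varphi$ extends to a $*$-homomorphism from the full
product $\prod_\lambda\End(V_\lambda)$ to $\widetilde M$. This product contains
$\uqg$, and also the entries of the matrices obtained by evaluating one leg of
the $R$-matrix in a finite-dimensional module. Formula (\ref{real}) makes
$\widetilde M$ a module algebra. On $\A$ it gives back the original action, as
one sees by cutting with the projections $P_n$.

So $\widetilde M$ fulfills the hypothesis of \cite[Theorem~2]{FSW} for both Borel
subalgebras. That theorem gives
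$\widetilde M\underline\otimes^\pm\mathcal B\cong\widetilde M\otimes\mathcal B$
for every module algebra $\mathcal B$ which is a sum of modules $V_\lambda$. By
iteration we find

\begin{corollary}
Let $G_q$ act on finite von Neumann algebras $M_1,\dots,M_m$, with dense module
subalgebras $\A_1,\dots,\A_m$ as above. Then the chain
$\A_1\underline\otimes^\pm\cdots\underline\otimes^\pm\A_m$ embeds in the ordinary
tensor product $\widetilde M_1\otimes\dots\otimes\widetilde M_{m-1}\otimes\A_m$.
\end{corollary}

For factors we obtain a classification of the actions, and a converse to the
innerness statement.

\begin{corollary}
Let $M$ be a factor. All actions of $G_q$ on $M$ are inner if and only if $M$ is
finite. If $M$ is of type {\rm II}$_1$, the conjugacy classes of actions are in
bijection with the probability measures on the set of dominant weights. The mass
of $\lambda$ is $\tau(\varphi(1_\lambda))$, where $1_\lambda$ is the unit of
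$\End(V_\lambda)$.
\end{corollary}

\begin{proof}
The measure is a conjugacy invariant, because $\varphi$ and $\tau$ are unique. In
a II$_1$ factor every such measure comes from a normal unital $*$-homomorphism
$W^*(G_q)\to M$, and two of these with the same measure are unitarily conjugate.

If $M$ is infinite, then $M\cong M\vt B(\ell^2)$. The quantum flag manifold
provides an ergodic action on $L^\infty(T\backslash G_q)\cong B(\ell^2)$
\cite{Tom}, which we extend trivially to the first tensor factor. A
representation implementing this action would lie in $B(\ell^2)$. It would be
irreducible and infinite-dimensional, which is impossible.
\end{proof}

The homogeneous spaces of $G_q$ are the ergodic actions, those with
$N=\mathbb C$. Among them are the $q$-deformed fuzzy flag manifolds
$\End(V_\lambda)$, which for $SU_q(2)$ are the fuzzy spheres of Ref.~\cite{GMS}.

\begin{corollary}
Let $G_q$ act ergodically on $M$. If $M$ is finite, then $M=\End(V_\lambda)$ for
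some $\lambda$. If $M$ is semifinite, then $M_0$ is a direct sum of type {\rm I}
factors; for $G=SU(2)$ the algebra $M$ itself is then of type {\rm I}.
\end{corollary}

\begin{proof}
In the finite case the commutant of $\varphi(W^*(G_q))$ in $M$ is
$N=\mathbb C$. So $\varphi(W^*(G_q))$ is a single matrix algebra, and equals $M$.

In the semifinite case let $z$ be the unit of the diffuse summand of $M_0$. Given
$\varepsilon>0$, we can write $z=\sum_l\epsilon_l$ with projections
$\epsilon_l\in M_0$ which commute with $h$ and fulfill
$\omega(\epsilon_l)\le\varepsilon$. By (\ref{PP}),
$\epsilon_lw_k^*w_k\epsilon_l\le C_k\varepsilon\,\epsilon_l$. Hence
$\omega(zw_k^*w_k)\le C_k\varepsilon$ for all $\varepsilon$ and $k$, and $z=0$.
Finally, if $\epsilon$ is a minimal projection of $M_0$, then $T$ acts
ergodically on $\epsilon M\epsilon$. When $T$ is a circle, this algebra is
therefore commutative.
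\end{proof}

We close with the limits of these results. For infinite semifinite algebras,
Theorem~\ref{semifin} decouples only $M_0$, and only on the range of $w$. The
generic Podle\'s spheres \cite{Pod} show that even $M_0$ cannot be decoupled
completely, since they have two central projections which are fixed by $T$ but
not by $SU_q(2)$. In type III the theorem fails. Indeed, there exist minimal
actions on type III factors \cite{Ued}, and for some $q$ on injective ones
\cite{Kit}. For these the $w_k$ would be scalars, and (\ref{PP}) would force the
index of $N\subset M_0$, which is infinite, to be finite. Finally, our estimates
use $0<q<1$ and say nothing about $|q|=1$.

\appendix
\section{Appendix}

\subsection{The quantum group $G_q$ and its actions}
\label{conv}

We follow the conventions of Ref.~\cite{NT}. The simple roots are $\alpha_i$,
short roots have square length $2$, $q_i:=q^{(\alpha_i,\alpha_i)/2}$, and
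$\varrho$ is half the sum of the positive roots. The generator $K_i$ acts on the
weight $\mu$ by $q^{(\alpha_i,\mu)}$. Besides the Serre relations we have
\begin{gather*}
K_iE_jK_i^{-1}=q^{(\alpha_i,\alpha_j)}E_j,\qquad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad
K_i^*=K_i,\qquad E_i^*=F_iK_i,\\
\Delta K_i=K_i\otimes K_i,\qquad
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
\end{gather*}
The matrix elements of the $u^\lambda$ span the Hopf $*$-algebra
$\mathcal O(G_q)$, and $\alpha(\A)\subset\A\otimes\mathcal O(G_q)$. The action on
$\A$ fulfills $(g\tr x)^*=(Sg)^*\tr x^*$.

Choose an orthonormal basis of $V_\lambda$ with weights $\mu_k$, and set
$r_k:=q^{-2(\varrho,\mu_k)}$ and $d_\lambda:=\sum_kr_k$. A \emph{multiplet} of
type $\lambda$ is a family $x_k\in\A$ with
$\alpha(x_k)=\sum_lx_l\otimes u^\lambda_{lk}$. The elements $r_k^{-1/2}x_k^*$ then
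form a multiplet of the conjugate type. By unitarity,
\begin{equation}
a:=d_\lambda^{-1}\sum_kr_k^{-1}x_k^*x_k\in N,\qquad b:=\sum_kx_kx_k^*\in N, \label{ab}
\end{equation}
and the orthogonality relations give
\begin{equation}
\E(x_k^*x_l)=\delta_{kl}\,a,\qquad \E(x_kx_l^*)=\delta_{kl}\,r_k\,b/d_\lambda .
                                                                   \label{orth}
\end{equation}

The formula $U(x\Omega\otimes\zeta)=\alpha(x)(\Omega\otimes\zeta)$ defines a
unitary representation $U$ of $G_q$ on $L^2(M)$. Its isotypic components are
$V_\lambda\otimes\mathcal K_\lambda$, where $\mathcal K_\lambda$ is the
completion of the space of multiplets of type $\lambda$. By the above description
of conjugate multiplets, the map $x\Omega\mapsto x^*\Omega$ is a tensor product
on each component. Its polar decomposition gives
\begin{equation}
L^2(M)=\bigoplus_\lambda V_\lambda\otimes\mathcal K_\lambda,\qquad
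\nabla=\bigoplus_\lambda\mathrm{diag}(r_k)\otimes\Theta_\lambda,    \label{modular}
\end{equation}
with positive operators $\Theta_\lambda$. The same argument applies to each
subgroup $SU_{q_i}(2)$, whose representations are self-conjugate. It shows that
$J$ preserves the spin and reverses the weight.

For a $*$-representation $\pi$ of $\mathcal O(G_q)$ on $H_\pi$ we set
\[
U_\pi:=(\id\otimes\pi)U,\qquad \alpha_\pi(x):=U_\pi(x\otimes1)U_\pi^* .
\]
On $\A$ we have $\alpha_\pi=(\id\otimes\pi)\alpha$, so $\alpha_\pi$ is a normal
$*$-homomorphism from $M$ to $M\vt B(H_\pi)$. The characters of
$\mathcal O(G_q)$ give in this way the action of $T$ on $M$.

For $SU_q(2)$ the fundamental matrix and the basic representation $\pi$ on
$\ell^2$ are
\begin{equation}
u^{1/2}=\begin{pmatrix}\mathsf a&-q\mathsf c^*\\ \mathsf c&\mathsf a^*\end{pmatrix},
\qquad \pi(\mathsf a)\ket n=\sqrt{1-q^{2n}}\,\ket{n-1},\qquad
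\pi(\mathsf c)\ket n=q^n\ket n,                                     \label{pi}
\end{equation}
where $n\ge0$. For general $G$ we let $\pi_i$ be the restriction map to
$SU_{q_i}(2)$ followed by $\pi$. Given a reduced expression
$s_{i_1}\cdots s_{i_l}$ of the longest element of the Weyl group, we set
\begin{equation}
\pi_0:=(\pi_{i_1}\otimes\dots\otimes\pi_{i_l})\circ\Delta^{(l-1)} .  \label{pi0}
\end{equation}
By the theorem of Reshetikhin and Yakimov \cite{RY}, there is a positive
injective trace class operator $D$ such that the Haar state of $G_q$ is
\[
f\mapsto\int_T\mathrm{tr}\big[D\,(\pi_0\otimes\mathrm{ev}_t)\Delta(f)\big]\,dt .
\]
It follows, first on $\A\cap M_0$ and then by normality, that
\begin{equation}
\E(y)=\big(\id\otimes\mathrm{tr}(D\,\cdot)\big)\,\alpha_{\pi_0}(y),\qquad y\in M_0 .
                                                                   \label{haar}
\end{equation}

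\subsection{Proof of Lemma \ref{est}}
\label{matel}

For (\ref{estA}) we may assume $n\ge j+2$, since the left-hand side is at most
$2$. Let $X:=(\id\otimes\pi)u^{1/2}$ and $X^0:=\mathrm{diag}(\sigma^*,\sigma)$,
where $\sigma\ket n=\ket{n+1}$. By (\ref{pi}), $X-X^0$ has norm at most $2q^m$ on
the span of the subspaces $\mathbb C^2\otimes\ket n$ with $n\ge m$. We embed the
representation of spin $j$ in $(\mathbb C^2)^{\otimes2j}$. Then
$(\id\otimes\pi)u^j$ is the restriction of $X_1\cdots X_{2j}$, and
\[
X_1\cdots X_{2j}-X^0_1\cdots X^0_{2j}
=\sum_{l=1}^{2j}X_1\cdots X_{l-1}\,(X_l-X_l^0)\,X^0_{l+1}\cdots X^0_{2j}.
\]
On a basis tensor of total weight $\mu$, the operator $X^0_{l+1}\cdots X^0_{2j}$
lowers $n$ by the total weight of the last $2j-l$ factors. This weight is at most
$\min(2j-l,\,l+2)\le j+1$. Hence $X_1^0\cdots X_{2j}^0$ maps $v_\mu\otimes\ket n$
to $v_\mu\otimes\ket{n-\mu}$, and the left-hand side of (\ref{estA}) is at most
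\[
2\sum_lq^{\,n-\min(2j-l,\,l+2)}\le\frac{4\,q^{n-j-1}}{1-q}.
\]

The element $(u^j_{\nu\mu})^*u^j_{\nu\mu}$ is a polynomial in
$\mathsf c^*\mathsf c$. On such polynomials the Haar state is
$(1-q^2)\sum_nq^{2n}\bra n\pi(\cdot)\ket n$. With
$[k]:=(q^{-k}-q^k)/(q^{-1}-q)$, the orthogonality relations thus give
\[
(1-q^2)\sum_{n\ge0}q^{2n}\,\|\pi(u^j_{\nu\mu})\ket n\|^2
=\frac{q^\nu}{[2j+1]}\le q^{2j+\nu}.
\]
So for $|\nu|\le2$ and all $n\ge0$
\begin{equation}
\|\pi(u^j_{\nu\mu})\ket n\|\le Cq^{j-n}.                            \label{schur}
\end{equation}
This proves (\ref{estB}) for $n\le j$. For $n\ge j$ it follows from (\ref{estA}).

To prove (\ref{estC}), let $\partial:=(F\otimes\id)\Delta$. On polynomials in
$\mathsf c^*\mathsf c$ this map is a derivation, and
$\partial(\mathsf c^*\mathsf c)$ is a nonzero multiple of $\mathsf c^*\mathsf a$.
So for any polynomial $P$ and $n\ge1$
\[
\pi\big(\partial P(\mathsf c^*\mathsf c)\big)\ket n
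=\kappa_n\,\frac{P(q^{2n})-P(q^{2n-2})}{q^{2n}-q^{2n-2}}\,\ket{n-1},
\qquad |\kappa_n|\ge C^{-1}q^n .
\]
Now $u^j_{0,0}$ is such a polynomial, and $\partial u^j_{0,0}$ equals
$u^j_{2,0}$ times a number of modulus $q^{-1}\sqrt{[j][j+1]}\le Cq^{-j}$. With
$\phi_j(n):=\bra n\pi(u^j_{0,0})\ket n$ we obtain
\begin{equation}
|\phi_j(n)-\phi_j(n-1)|\le Cq^{n-j}\,\|\pi(u^j_{2,0})\ket n\| .       \label{diff}
\end{equation}
By (\ref{schur}) and (\ref{estA}) we can fix $j_0\ge1$ such that
$|\phi_j(j-j_0)|\le1/4$ and $|\phi_j(j+j_0)|\ge3/4$ for all $j\ge j_0$. The
left-hand side of (\ref{diff}) is then at least $1/(4j_0)$ for some $n$ with
$j-j_0<n\le j+j_0$. After enlarging $C$, this is (\ref{estC}). \qed

\end{document}
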